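\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\widetilde{\mathbf{b}}}
\newcommand{\w}{\boldsymbol{\omega}}
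\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\btheta}{\boldsymbol{\theta}}

\begin{document}

\title{\textsc{Why Parallel Centralities? A Short Proof of the Welfare Theorems on Multiplex Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an exchange economy in which each good carries its own network of consumption externalities. \citet{LZZ} show that the two welfare theorems hold for interior allocations exactly when the centrality vectors of these networks are parallel. We give a short, self-contained proof. Once weighted by centrality, effective consumptions become shares of a fixed total, and the efficient allocations form the diagonal of an ordinary Edgeworth box. Both welfare theorems and their converse then follow from one fact: if two of three families of positive vectors are parallel, and one family is the entrywise product of the others, so is the third. The argument needs no separating hyperplane, no Kuhn--Tucker analysis of the planner's problem, and no formula for the equilibrium. It also replaces Farkas' lemma by an explicit reallocation that makes everyone better off when the condition fails.
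\end{abstract}

\clearpage

\section{Introduction}

What a person gets from a good often depends on how much of it other people have, and the people who matter differ from one good to the next. A neighbor's garden is a pleasure, while a colleague's new car may be a source of envy. Markets put no price on either effect, so one expects them to misallocate. \citet{LZZ}, henceforth LZZ, determine exactly when they do not. In their economy each good has its own network, and each network gives a vector of Katz--Bonacich centralities. Their main result (their Theorem~2) is that both welfare theorems hold for interior allocations if these vectors are parallel, and that both fail otherwise.

Our contribution is a simpler proof of this result. The proof in LZZ goes through a social planner. It shows that the utility possibility set is convex, supports it by a hyperplane, proves that the resulting welfare weights are positive, and solves the planner's Kuhn--Tucker conditions. The solution and its multipliers are then matched with those of the equilibrium. A further argument, based on Farkas' lemma, shows that an inefficient equilibrium can be improved for everyone.

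We replace these steps by a change of coordinates. Multiply a consumer's effective consumption of a good, that is, her own consumption plus spillovers, by her centrality for that good. These products always add up to the supply of the good, so we can treat them as shares. In terms of shares there are no externalities and all consumers have the same preferences. An interior allocation is therefore efficient exactly when each consumer holds the same share of every good: otherwise, averaging shares across goods is a Pareto improvement (Lemma~\ref{lem.diagonal}). An interior allocation is an equilibrium exactly when its vectors of effective consumption are parallel (Lemma~\ref{lem.market}). Since
\[
\text{share}\ \propto\ \text{centrality}\times\text{effective consumption},
\]
any two of the properties ``equilibrium,'' ``efficient'' and ``parallel centralities'' imply the third. These three implications are the three parts of the theorem (Theorem~\ref{thm.main}). Averaging geometrically instead of arithmetically gives a reallocation that every consumer strictly prefers (Corollary~\ref{cor.strict}).

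We prove the whole statement, including the formula for the Pareto weights, and we use no result of LZZ. Their bound on the size of externalities is replaced by the weaker requirement that centralities be positive.

\paragraph*{Related literature}
The model, the theorem and the corollary are due to LZZ, who build on the network exchange economy of \citet{GG} and the multiplex games of \citet{ZZ}. The centrality measure is the one used by \citet{BCZ}. That externalities can be harmless when they affect all goods alike was observed by \citet{AD}. To our knowledge, the only earlier proofs of the theorem are in LZZ. Besides the one described above, their Theorem~B.1 treats general utility functions by Kuhn--Tucker conditions, taking a positive supporting weight as a hypothesis for the converse. We do not revisit that extension.

The closest antecedent of our argument is the proof of Proposition~2(ii) in LZZ, which computes the coefficient of resource utilization of \citet{Debreu} at the equilibrium. The accounting identity \eqref{eq.sum} below appears there, as do the inequality between arithmetic and geometric means and the geometric average used in our Corollary~\ref{cor.strict}. LZZ also note that their layer weights, which are our shares evaluated at the equilibrium, coincide exactly when centralities are parallel. What we add is the use of shares as coordinates for all allocations, which gives the contract curve directly and makes the planner's problem unnecessary. Lemma~\ref{lem.market} is standard consumer theory and is implicit in LZZ. That identical homothetic preferences give a diagonal contract curve is a textbook fact; we prove the version we need.

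\section{Motivating examples}\label{sec.examples}

Two economies from LZZ show the method. Each has two consumers and two units of each of the goods $x$ and $y$.

\paragraph*{Example I (one network good)}
Let
\[
u_1=\tfrac12\ln x_1+\tfrac12\ln\bigl(y_1+\tfrac12y_2\bigr),
\qquad
u_2=\tfrac12\ln x_2+\tfrac12\ln y_2 .
\]
The resource constraint for $y$ can be written as $(y_1+\frac12y_2)+\frac12y_2=2$. Call half of the first term consumer~1's share of $y$, and half of the second term consumer~2's share. Shares of $x$ are $x_1/2$ and $x_2/2$. Up to a constant, each utility is now the average of the logarithms of the consumer's own two shares.

The allocation $(x_1,x_2)=(1.2,0.8)$, $(y_1,y_2)=(1,1)$ is a no-trade equilibrium at the price ratio $p^x/p^y=5/4$. Consumer~1's shares of the two goods are $0.6$ and $0.75$, and consumer~2's are $0.4$ and $0.25$. Give each her average share of both goods, namely $0.675$ and $0.325$. The logarithm is strictly concave, so both gain. In physical units the new allocation is $(x_1,x_2)=(1.35,0.65)$, $(y_1,y_2)=(0.7,1.3)$.

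\paragraph*{Example II (a common network)}
Now let $u_1=\frac12\ln(x_1+\phi x_2)+\frac12\ln(y_1+\phi y_2)$ with $0<\phi<1$, and leave $u_2$ as it is. Consumer~2's shares become $(1-\phi)x_2/2$ and $(1-\phi)y_2/2$. An interior equilibrium has $x_2=y_2$, so each consumer already holds equal shares of the two goods, and averaging changes nothing.

\medskip
In Example~I the factor that converts consumer~2's consumption into a share differs across goods, while in Example~II it does not. In a general network, this factor is her centrality.

\section{Model and equilibrium analysis}

\subsection{The model}

There are consumers $i\in\mN=\{1,\dots,n\}$, with $n\ge2$, and finitely many goods $s\in\mS$. Consumer $i$ owns a strictly positive bundle $\w_i$, and the supply of good $s$ is $\bar\omega^s=\sum_i\omega_i^s$. An allocation is a nonnegative array $\bx=(x_i^s)$. We write $\bx_i$ for the bundle of consumer $i$ and $\bx^s\in\mathbb{R}^n$ for the profile of good $s$. An allocation is \emph{attainable} if $\one^\intercal\bx^s=\bar\omega^s$ for all $s$, and \emph{interior} if all its entries are positive.

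Good $s$ has a spillover parameter $\phi^s\in\mathbb{R}$ and a nonnegative $n\times n$ matrix $\bG^s=(g^s_{ij})$ with zero diagonal. Effective consumptions and utilities are
\begin{equation}\label{eq.utility}
\bq^s=(\bI+\phi^s\bG^s)\bx^s,
\qquad
u_i(\bx)=\sum_{s\in\mS}\alpha^s\ln q_i^s ,
\end{equation}
where the weights $\alpha^s>0$ sum to one, and $u_i=-\infty$ if $q_i^s\le0$ for some $s$. An attainable allocation is \emph{efficient} if no attainable allocation gives every consumer at least as much utility and some consumer more.

\begin{definition}
A competitive equilibrium is an attainable allocation $\bx^*$ with finite utilities and a strictly positive price vector $\bp$ such that, for each $i$, the bundle $\bx_i^*$ maximizes $u_i(\cdot,\bx^*_{-i})$ over $\{\bx_i\ge\mathbf{0}:\bp\cdot\bx_i\le\bp\cdot\w_i\}$.
\end{definition}

\begin{assumption}\label{ass.positive}
For every good $s$, the inverse $\bM^s:=(\bI+\phi^s\bG^s)^{-1}$ exists, and the centrality vector $\tb^s:=(\bM^s)^\intercal\one$ is strictly positive.
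\end{assumption}

We maintain Assumption~\ref{ass.positive}. Section~\ref{sec.scope} checks that both it and the finiteness of equilibrium utilities are automatic in the setting of LZZ.

We call a family of positive vectors $(\bz^s)_{s\in\mS}$ \emph{parallel} if its members are multiples of one another, that is, if $z_i^s/z_i^t$ never depends on $i$. The symbol $\odot$ denotes the entrywise product, and $(\tb^s)^{-1}$ is the vector with entries $1/\tilde b_i^s$.

\subsection{Equilibrium analysis}

We need only a test for whether a given allocation is an equilibrium.

\begin{lemma}[Equilibrium allocations]\label{lem.market}
Let $\bx$ be interior and attainable, with finite utilities. It is an equilibrium allocation for some distribution of the supplies if and only if $(\bq^s)_{s\in\mS}$ is parallel. If $\bp$ is an equilibrium price vector for $\bx$, then
\begin{equation}\label{eq.demand}
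\bq^s=\frac{\alpha^s}{p^s}\,\bmu\qquad\text{for all }s,
\end{equation}
where $1/\mu_i$ is consumer $i$'s marginal utility of income.
\end{lemma}

LZZ call $\bmu$ the \emph{effective endowment}.\footnote{They also describe it by a linear system. With $\boldsymbol{\eta}^s=\w^s/\bar\omega^s$, equation \eqref{eq.demand} and the binding budgets give that system: $\sum_s\alpha^s(\bI-\boldsymbol{\eta}^s\one^\intercal)\bM^s\bmu=\sum_sp^s(\bx^s-\w^s)=\mathbf{0}$.} We never have to solve for it.

\section{Welfare properties of equilibrium}

\subsection{Shares and the contract curve}

Define consumer $i$'s \emph{share} of good $s$ by
\begin{equation}\label{eq.share}
r_i^s:=\frac{\tilde b_i^s\,q_i^s}{\bar\omega^s},
\qquad\text{so that}\qquad
\bx^s=\bar\omega^s\,\bM^s\bigl\{(\tb^s)^{-1}\odot\br^s\bigr\}.
\end{equation}
Because $(\tb^s)^\intercal\bq^s=\one^\intercal\bM^s\bq^s=\one^\intercal\bx^s$, we have
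\begin{equation}\label{eq.sum}
\one^\intercal\bx^s=\bar\omega^s\quad\iff\quad\one^\intercal\br^s=1 .
\end{equation}
Moreover, $u_i$ is finite exactly when all of $i$'s shares are positive, and then
\begin{equation}\label{eq.ushare}
u_i=\sum_{s\in\mS}\alpha^s\ln r_i^s+c_i,
\end{equation}
where $c_i$ does not depend on the allocation. The networks now matter only through the constraint $\bx\ge\mathbf{0}$, which is slack at an interior allocation. Since \eqref{eq.share} is a linear bijection, \emph{from an interior attainable allocation, every small enough change of shares that preserves their sums is attainable.}

\begin{lemma}[The contract curve is the diagonal]\label{lem.diagonal}
An interior attainable allocation is efficient if and only if there is a strictly positive vector $\btheta$ with $\br^s=\btheta$ for all $s$. In that case it maximizes $\btheta^\intercal\bu$ over all attainable allocations.
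\end{lemma}

The reason is the one seen in Example~I. Averaging each consumer's shares across goods respects every resource constraint and, by concavity, hurts nobody. The full average may call for negative physical consumption, so the proof takes only a small step toward it.

\subsection{The welfare theorems}

The \emph{centrality parallel condition} requires the family $(\tb^s)_{s\in\mS}$ to be parallel. The next statement is Theorem~2 of LZZ.

\begin{theorem}[Welfare theorems]\label{thm.main}\quad
\begin{enumerate}
\item[(i)] Suppose the centrality parallel condition holds, and let $\mathbf{b}$ be a positive multiple of the vectors $\tb^s$.
\begin{enumerate}
\item[(i1)] Every interior equilibrium allocation $\bx^*$ is efficient. If $\bmu^*$ is its effective endowment, then $\bx^*$ maximizes $(\btheta^*)^\intercal\bu$ over attainable allocations for $\btheta^*=\mathbf{b}\odot\bmu^*$, and
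\begin{equation}\label{eq.weight}
\bx^{s*}=\bar\omega^s\,\bM^s\Bigl\{(\tb^s)^{-1}\odot\frac{\btheta^*}{\one^\intercal\btheta^*}\Bigr\}\qquad\text{for all }s.
\end{equation}
\item[(i2)] Every interior efficient allocation is an equilibrium allocation for some distribution of the supplies.
\end{enumerate}
\item[(ii)] Suppose the condition fails. Then, however the supplies are distributed, no interior equilibrium allocation is efficient, and no interior efficient allocation is an equilibrium allocation.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem.market} asks whether the $\bq^s$ are parallel, and Lemma~\ref{lem.diagonal} asks whether the products $\tb^s\odot\bq^s$ are. The two tests agree when the $\tb^s$ are parallel. When they are not, no allocation passes both.

The same small step, taken toward a different average, gives Corollary~1 of LZZ with an explicit direction of improvement.

\begin{corollary}[Everyone can gain]\label{cor.strict}
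Suppose the centrality parallel condition fails, and let $\bx^*$ be an interior equilibrium allocation with shares $r_i^s$. Put $v_i=\prod_s(r_i^s)^{\alpha^s}$ and $\gamma=\sum_iv_i$. Then $\gamma<1$. For all small $\varepsilon>0$, the allocation with shares $(1-\varepsilon)\br^s+\varepsilon\mathbf{v}/\gamma$ is attainable and raises every consumer's utility by at least $\varepsilon\ln(1/\gamma)$.
\end{corollary}

\subsection{Scope of the assumptions}\label{sec.scope}

LZZ define centralities under their Assumption~1B, which reads
\begin{equation}\label{eq.small}
|\phi^s|\,\bar g<\frac{\underline\eta}{n+1}\quad\text{for all }s,
\qquad\text{where }\ \bar g=\max_{i,j,s}g_{ij}^s,\quad\underline\eta=\min_{i,s}\frac{\omega_i^s}{\bar\omega^s}.
\end{equation}
The next lemma plays no part in the proof of Theorem~\ref{thm.main}. It confirms that their setting is covered, and that in their setting the failure of the Second Welfare Theorem is not vacuous.

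\begin{lemma}[Small externalities]\label{lem.small}
Under \eqref{eq.small}, Assumption~\ref{ass.positive} holds, every consumer can afford a finite utility whatever attainable allocation the others' bundles come from, and an interior efficient allocation exists.
\end{lemma}

\begin{remark}
Positivity of the centralities cannot be dropped from part (i1). Take Example~II with $\phi>1$, so that both centrality vectors equal $(1,1-\phi)^\intercal$. Equal division is an interior no-trade equilibrium at equal prices. Yet giving everything to consumer~2 raises her effective consumptions from $1$ to $2$, and those of consumer~1 from $1+\phi$ to $2\phi$.
\end{remark}

\section{Conclusion}

Centralities are the conversion factors that turn an economy with network externalities into an ordinary Edgeworth box. Markets make effective consumptions proportional across goods, whereas efficiency requires the converted quantities to be proportional. The centrality parallel condition says that the conversion preserves proportionality, and this is why it governs both welfare theorems.

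\bigskip
\begin{center}
{\bf\Large Appendix: Proofs}
\end{center}
\medskip

\begin{proof}[Proof of Lemma~\ref{lem.market}]
In an interior equilibrium, consumer $i$ can shift a little spending between any two goods in either direction. Her marginal utility of spending, $\alpha^s/(p^sq_i^s)$, is therefore the same for all $s$. Calling it $1/\mu_i$ gives \eqref{eq.demand}, so the $\bq^s$ are parallel.

Conversely, if the $\bq^s$ are parallel, let $\bmu$ be one of them and define $p^s>0$ by \eqref{eq.demand}. Endow each consumer $i$ with $\bx_i$. If she changes her bundle by $\bd$ with $\bp\cdot\bd\le0$, her utility either becomes $-\infty$ or changes by
\[
\sum_s\alpha^s\ln\Bigl(1+\frac{d^s}{q_i^s}\Bigr)
\le\sum_s\frac{\alpha^sd^s}{q_i^s}
=\frac{\bp\cdot\bd}{\mu_i}\le0 .
\]
Hence $(\bx,\bp)$ is an equilibrium.
\end{proof}

\medskip

\begin{proof}[Proof of Lemma~\ref{lem.diagonal}]
\textbf{If.} Let $\bx$ have shares $\br^s=\btheta$, and let $\by$ be attainable. If some $u_i(\by)=-\infty$, then $\btheta^\intercal\bu(\by)=-\infty$. Otherwise \eqref{eq.ushare}, the inequality $\ln a\le a-1$, and \eqref{eq.sum} give
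\[
\btheta^\intercal\bu(\by)-\btheta^\intercal\bu(\bx)
=\sum_s\alpha^s\sum_i\theta_i\ln\frac{r_i^s(\by)}{\theta_i}
\le\sum_s\alpha^s\sum_i\bigl(r_i^s(\by)-\theta_i\bigr)=0 .
\]
So $\bx$ maximizes $\btheta^\intercal\bu$, and it is efficient because $\btheta$ is strictly positive.

\textbf{Only if.} Let $\bx$ be interior and efficient. First, its shares are positive. If not, some $u_i(\bx)=-\infty$. If another consumer has finite utility, passing her a small amount of one of $i$'s shares is a Pareto improvement. If nobody has finite utility, giving all goods to one consumer is a Pareto improvement.

Now let $\bz$ be a positive vector with $\one^\intercal\bz=1$, and replace each $\br^s$ by $(1-\varepsilon)\br^s+\varepsilon\bz$. For small $\varepsilon>0$ the result is attainable, because $\bx$ is interior. By \eqref{eq.ushare} and concavity of the logarithm, the change in $i$'s utility satisfies
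\begin{equation}\label{eq.step}
\Delta u_i\ \ge\ \varepsilon\Bigl(\ln z_i-\sum_s\alpha^s\ln r_i^s\Bigr).
\end{equation}
Take $\bz=\sum_s\alpha^s\br^s$. By strict concavity, the right side is nonnegative for every $i$, and it is positive unless $r_i^s=z_i$ for all $s$. Efficiency therefore forces $\br^s=\bz$ for all $s$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Equilibrium allocations have finite utilities by definition, and interior efficient allocations have them by Lemma~\ref{lem.diagonal}. So consider an interior attainable allocation with all $q_i^s>0$, and the three statements
\[
\text{(C) the $\tb^s$ are parallel;}\qquad
\text{(E) the $\bq^s$ are parallel;}\qquad
\text{(P) the $\br^s$ are parallel.}
\]
By Lemma~\ref{lem.market}, (E) says that the allocation is an equilibrium for some endowments. Parallel vectors with the same sum are equal, so by Lemma~\ref{lem.diagonal}, (P) says that it is efficient. Any two of the statements imply the third, because
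\[
\frac{r_i^s}{r_i^t}=\frac{\bar\omega^t}{\bar\omega^s}\cdot\frac{\tilde b_i^s}{\tilde b_i^t}\cdot\frac{q_i^s}{q_i^t}.
\]
That (C) and (P) imply (E) is part (i2). That (E) and (P) imply (C) is part (ii). That (C) and (E) imply (P) is the efficiency claim in (i1). In this last case \eqref{eq.demand} shows that each $\br^s$ is a multiple of $\mathbf{b}\odot\bmu^*=\btheta^*$, so $\br^s=\btheta^*/\one^\intercal\btheta^*$. Lemma~\ref{lem.diagonal} then gives the maximization, and \eqref{eq.share} gives \eqref{eq.weight}.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary~\ref{cor.strict}]
Statement (E) holds and (C) fails, so the $\br^s$ are not all equal. The inequality between weighted geometric and arithmetic means gives $\gamma<\sum_i\sum_s\alpha^sr_i^s=1$. Inequality \eqref{eq.step} used only interiority and positive shares. With $\bz=\mathbf{v}/\gamma$, its right side equals $\varepsilon\ln(1/\gamma)$ for every $i$.
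\end{proof}

\medskip

\begin{proof}[Proof of Lemma~\ref{lem.small}]
Since $\underline\eta\le1/n$, every row sum and column sum of $|\phi^s|\bG^s$ is at most $(n-1)/(n(n+1))\le1/6$. So $\bM^s=\sum_{k\ge0}(-\phi^s\bG^s)^k$ exists, and the absolute row and column sums of $\bM^s-\bI$ are at most $1/5$. The column bound gives $4/5\le\tilde b_i^s\le6/5$, which proves Assumption~\ref{ass.positive}.

The row bound shows that every entry of $\bM^s(\tb^s)^{-1}$ is at least $\frac56-\frac15\cdot\frac54>0$. By \eqref{eq.share}, the allocation with all shares equal to $1/n$ is interior. It is attainable by \eqref{eq.sum} and efficient by Lemma~\ref{lem.diagonal}.

Finally, if the others hold at most $\bar\omega^s$ of each good $s$, consumer $i$ obtains $q_i^s\ge\omega_i^s-|\phi^s|\,\bar g\,\bar\omega^s>0$ by consuming her endowment.
\end{proof}

\end{document}
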